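# The Exact Cost of Learning and Parity over a Noisy Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In El Gamal's noisy broadcast problem, $n$ processors hold one bit each, and every transmission reaches each listener through independent noise. It is known that learning all the bits takes $\Theta(\ln\ln n)$ broadcasts per processor, and that computing their parity with constant error takes $O(1)$. We determine the leading term of the cost of both tasks, for every error probability $\eta$ down to $\exp(-n^{\Omega(1)})$. Per processor, learning costs $\ln\ln(n/\eta)/D_\infty$, and parity costs the smaller of this and $\ln\ln(1/\eta)/D_2$. Here $D_2$ and $D_\infty$ are the Rényi divergences of orders $2$ and $\infty$ between the two rows of the channel. Both lower bounds rest on an average information bound for interactive protocols, and we give protocols that match them.

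## I. Introduction

Channel coding protects long messages at constant overhead. It offers little when the message is spread over many senders who hold one bit each. El Gamal [2] asked how many transmissions such senders need if all of them can overhear one another through noise.

Gallager [3] showed that $O(n\ln\ln n)$ broadcasts let a receiver learn the whole input, and hence its parity. Goyal, Kindler and Saks [4] proved this order optimal for learning. They also showed that parity takes $O(n)$ broadcasts at constant error and $\Omega(n\ln\ln n)$ at polynomially small error. These results do not identify the quantity that plays the role of capacity. To our knowledge, the following form of El Gamal's problem has remained unanswered.

> *What is the exact asymptotic number of broadcasts needed for learning and for parity, as a function of the channel and of the error probability?*

We answer this question for both tasks. Learning is governed by the largest likelihood ratio of the channel. Parity is governed by its chi-square divergence until the error falls below an explicit threshold, after which parity costs as much as learning.

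Our method comes from the work of Acharya, Canonne, Liu, Sun and Tyagi [1] on interactive distribution testing. They bound the average information that a transcript carries about one coordinate by comparing inputs that differ in that coordinate alone. They then use this learning bound inside a testing bound whose main term is a bilinear form. We carry both steps over to noisy broadcast.

### A. The setting

Let $W$ be a channel from $\{0,1\}$ to a finite set $\mathcal Y$, with positive entries and distinct rows. We assume that it is *symmetric*: there is an involution $y\mapsto\bar y$ with $W(y\mid1)=W(\bar y\mid0)$. Write $y\oplus0=y$ and $y\oplus1=\bar y$, and define

$$
D_2=\ln\sum_y\frac{W(y\mid1)^2}{W(y\mid0)},\qquad D_\infty=\ln\max_y\frac{W(y\mid1)}{W(y\mid0)}.
$$

Then $0<D_2<D_\infty$. The classical case is the binary symmetric channel with crossover probability $\varepsilon<1/2$, for which

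$$
D_2=\ln\Big(\frac{(1-\varepsilon)^2}{\varepsilon}+\frac{\varepsilon^2}{1-\varepsilon}\Big),\qquad D_\infty=\ln\frac{1-\varepsilon}{\varepsilon}.
$$

There are processors $P_0,\dots,P_n$, and $P_i$ holds a bit $x_i$ for each $i\ge1$. A protocol fixes the order of the speakers in advance. At each step the speaker broadcasts one bit, which may depend on its input, its past receptions, and private or shared coins. Every other processor receives this bit through an independent copy of $W$. At the end, $P_0$ produces an output.

**Learning.** The output should be $x$. Let $T_{\rm id}(n,\eta)$ be the least number of broadcasts that achieves error at most $\eta$ on every input.

**Parity.** The output should be $x_1\oplus\dots\oplus x_n$. Define $T_\oplus(n,\eta)$ in the same way.

### B. Our results

In both theorems $W$ is fixed, $n$ is sufficiently large, and

$$
\exp(-n^c)\le\eta\le1/100,
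$$

where $c>0$ and all implied constants depend only on $W$.

**Theorem 1 (Learning).** *Let $k_{\rm id}=\ln\ln(n/\eta)/D_\infty$. Then*

$$
\big|T_{\rm id}(n,\eta)/n-k_{\rm id}\big|=O\big(\ln(2+k_{\rm id})\big).
$$

**Theorem 2 (Parity).** *Let $k_\oplus=\min\{\ln\ln(1/\eta)/D_2,\ k_{\rm id}\}$. Then*

$$
\big|T_\oplus(n,\eta)/n-k_\oplus\big|=O\big(\ln(2+k_\oplus)\big).
$$

The lower bounds hold even for the average error on a uniformly random input. Table I compares the theorems with earlier results.

**Table I.** Broadcasts per processor. The last column omits a factor $1+o(1)$.

| Task | Error | Previously known [3], [4] | This work |
|---|---|---|---|
| Learning | constant | $\Theta(\ln\ln n)$ | $\ln\ln n/D_\infty$ |
| Parity | $n^{-\alpha}$ | $\Theta(\ln\ln n)$ | $\ln\ln n/D_\infty$ |
| Parity | $1/n\le\eta=o(1)$ | $O(\min\{\ln(1/\eta),\ln\ln n\})$ | $\min\{\ln\ln(1/\eta)/D_2,\ \ln\ln n/D_\infty\}$ |

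*The constant for learning.* Gallager's protocol has each listener decode about $\ln n$ repeated bits by majority. On the binary symmetric channel, this step takes about $\ln\ln n/\ln\big(1/(2\sqrt{\varepsilon(1-\varepsilon)})\big)$ repetitions. At $\varepsilon=0.1$ that is $1.96\ln\ln n$, whereas the optimum is $0.46\ln\ln n$. As $\varepsilon\to1/2$, the optimal constant grows like $1/(1-2\varepsilon)$, while the inverse capacity grows like $1/(1-2\varepsilon)^2$.

*A transition for parity.* The two terms defining $k_\oplus$ cross near

$$
\ln(1/\eta)=(\ln n)^{D_2/D_\infty}.
$$

Parity therefore becomes as expensive as learning at an error level much larger than $1/n$.

*Scope.* We do not determine the lower-order term. In particular, Theorem 2 gives no sharp constant when $\eta$ is fixed. The parity protocol, like that of [4], uses exact knowledge of $W$.

### C. Prior work

*Noisy broadcast.* The closest work is [4]. Our reduction to a noiseless board (Lemma 3) is theirs, except that each listener keeps all its noisy observations of a bit. Their lower bound also tracks likelihood ratios of neighbouring inputs. The new content of Theorem 7 is its exact exponential rate. Comparing neighbouring inputs alone does not give the constant $1/D_2$ for parity, so that bound needs a further argument.

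Kushilevitz and Mansour [5] computed threshold functions with $O(n)$ broadcasts. Feige and Kilian [6] and Newman [7] considered noise that is not known exactly. For erasures, where $D_\infty=\infty$, Grossman, Haeupler and Mohanty [8] learn the input with $O(\log^*n)$ broadcasts per processor. Efremenko, Kol and Saxena [9] obtain $O(1)$ per processor in a different model, in which the speakers are chosen adaptively. Sharp constants have been studied for noisy decision trees; see, for example, [10], [11].

*Techniques.* Both of our protocols first compute a rough estimate by Gallager's method, and then ask questions tailored to that estimate. This two-stage design parallels the interactive tester of [1] and the confirmation phase of Yamamoto and Itoh [12]. Collecting slightly biased votes to recover an exact count is the idea of the Hamming weight protocol in [4].

Lemmas 4 and 5 are versions of the standard level inequalities [13]. Lemma 6 is the conditioning argument of correlation rounding [14], [15]. Comparing one hypothesis with the two on either side of it is reminiscent of the gap-Hamming bound of Chakrabarti and Regev [16].

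## II. Preliminaries

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $W$. The strings $x^i$ and $x^{ij}$ are $x$ with bit $i$, or bits $i$ and $j$, flipped. For an integer $k\ge1$, let $W^k(\cdot\mid b)$ be the law of $k$ independent outputs on input $b$, and put

$$
R=e^{kD_\infty},\qquad\chi=e^{kD_2}-1.
$$

Note that $1\lesssim\chi\le R$. By data processing, for any event $E$,

$$
\mathrm{KL}(P\Vert Q)\ge P(E)\ln\frac1{Q(E)}-\ln2. \tag{1}
$$

**Board protocols.** Let $x\in\{0,1\}^m$. Each of $N$ parties holds a sample $Y^a=(Y^a_1,\dots,Y^a_m)$, where the $Y^a_i\sim W^k(\cdot\mid x_i)$ are independent over $a$ and $i$. The parties write on a noiseless board in a fixed order. Party $a$ writes $b_a$ bits, each a function of $Y^a$, the board and public coins. The transcript $\pi$ consists of the board and the coins, and it determines the output. The *load* of the protocol is

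$$
\kappa=\frac1m\sum_a(b_a+1).
$$

**Lemma 3 (after [4]).** *Suppose a broadcast protocol for learning or parity uses at most $Kn$ broadcasts, where $K\ge1$, and has average error at most $\eta$. Let $k=\lceil K\rceil$. Then there is a board protocol for the same task on $m\ge n/(k+1)$ bits, with load $O(k^2)$ and average error at most $\eta$.*

*Proof.* Let $G$ be the set of $i\ge1$ for which $P_i$ speaks at most $k$ times. At most $Kn/(k+1)$ processors speak more often, so $m=|G|\ge n/(k+1)$. Reveal the inputs outside $G$ to everyone.

Party $a$ keeps track of the coins and receptions of $P_a$. When $P_i$ is scheduled, party $i$ writes the bits $\beta_0,\beta_1$ that $P_i$ would send if $x_i$ were $0$ or $1$. If $i\notin G$, it writes the true bit twice. Every other party $a$ then generates its reception as follows.

- If $\beta_0=\beta_1$, it passes this bit through $W$ using private coins.
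- Otherwise the bit sent is $\beta_0\oplus x_i$. If this is the $r$th broadcast of $P_i$, the party uses $y\oplus\beta_0$, where $y$ is the $r$th symbol of $Y^a_i$.

That symbol has not been consulted before, so the receptions have the same joint law as in the broadcast protocol. Finally, party $0$ writes its output, restricted to $G$ in the case of learning.

Fix all coins and the inputs outside $G$ so that the average error is at most $\eta$. There are $n+1$ parties and at most $2Kn+m$ bits, so the load is $O(k^2)$. ∎

**Likelihoods.** Let $\mathsf P_x$ be the law of a board protocol on input $x$. For each transcript $\pi$ there are sets $A_a$ such that

$$
\mathsf P_x(\pi)=\Pr(\text{coins})\prod_ap_a(x),\qquad p_a(x)=\mathsf P_x(Y^a\in A_a).
$$

Given $x$ and $\pi$, the samples are independent, and $Y^a$ is conditioned on $A_a$. We will use two facts:

$$
\sum_a\mathbb E_x\ln\frac1{p_a(x)}\le\kappa m, \tag{2}
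$$

$$
\mathsf P_x\big(p_a(x)\le2^{-b_a}e^{-s}\big)\le e^{-s}\qquad(s\ge0). \tag{3}
$$

The left side of (2) is the entropy of the board given the coins. For (3), fix the coins and the other samples. The sets $A_a$ that can then occur partition the sample space into at most $2^{b_a}$ parts.

For a *base point* $x$, define

$$
\xi^a_i=\frac{W^k(Y^a_i\mid x_i\oplus1)}{W^k(Y^a_i\mid x_i)}-1,\qquad c^a_i=\mathbb E_x[\xi^a_i\mid\pi],\qquad c^a_{ij}=\mathbb E_x[\xi^a_i\xi^a_j\mid\pi]\quad(i\ne j).
$$

Under $\mathsf P_x$, the $\xi^a_i$ are independent with mean $0$ and variance $\chi$, and $1+\xi^a_i\in[1/R,R]$. A change of measure gives

$$
\frac{p_a(x^i)}{p_a(x)}=1+c^a_i\in[R^{-1},R],\qquad\frac{p_a(x^{ij})}{p_a(x)}=1+c^a_i+c^a_j+c^a_{ij}\in[R^{-2},R^2]. \tag{4}
$$

**Lower bound construction.** Let $Z$ be uniform on $\{0,1\}^m$, and let $(I,J)$ be an independent uniform pair of distinct coordinates. Let $\mathsf Q_0,\mathsf Q_1,\mathsf Q_2$ be the laws of $(Z,I,J,\pi)$ when the input is $Z$, $Z^I$ and $Z^{IJ}$, respectively. In each case the input is uniform and independent of $(I,J)$.

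**Organization.** Section III collects three inequalities about conditioning. Section IV proves Theorem 1, and Section V proves Theorem 2.

## III. Conditioning bounds

In Lemmas 4 and 5, $\xi_1,\dots,\xi_m$ are independent, with mean $0$, variance at most $\chi$, and $|\xi_i|\le R$. For an event $A$ of probability $p>0$, put $c_i=\mathbb E[\xi_i\mid A]$ and $c_{ij}=\mathbb E[\xi_i\xi_j\mid A]$.

The first bound charges small shifts at rate $\chi$ and large shifts at rate $R$. This is the origin of the two constants in our theorems.

**Lemma 4.** $\displaystyle\sum_i\min\Big\{\frac{c_i^2}\chi,\frac{|c_i|}R\Big\}\le4\ln\frac1p.$

*Proof.* Let $\lambda_i=\frac12\operatorname{sgn}(c_i)\min\{|c_i|/\chi,1/R\}$. Jensen's inequality, together with $e^y\le1+y+y^2$ for $|y|\le1$, gives

$$
e^{\sum_i\lambda_ic_i}\le\mathbb E\big[e^{\sum_i\lambda_i\xi_i}\mid A\big]\le p^{-1}e^{\chi\sum_i\lambda_i^2}.
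$$

Since $\chi\lambda_i^2\le\lambda_ic_i/2$, we get $\sum_i\lambda_ic_i\le2\ln(1/p)$, which is the claim. ∎

**Lemma 5.** *With $q=2+\ln(1/p)$,*

$$
\sum_ic_i^2\le e^2R^2q,\qquad\sum_{i<j}c_{ij}^2\le e^2R^4q^2.
$$

*Proof.* For $d\in\{1,2\}$, let $F=\sum_{|U|=d}c_U\prod_{i\in U}\xi_i$ and $\sigma^2=\sum_{|U|=d}c_U^2$. By Hölder's inequality,

$$
\sigma^2=\mathbb E[F\mid A]\le p^{-1/q}\|F\|_q\le e\|F\|_q.
$$

Given $\xi$, draw independent signs $s_i$ with means $\xi_i/R$. Unconditionally these signs are independent and uniform, and $F=R^d\,\mathbb E[\sum_Uc_U\prod_{i\in U}s_i\mid\xi]$.

Hypercontractivity [13, Ch. 9] states that a polynomial $H$ of degree $d$ in uniform signs satisfies $\|H\|_q\le(q-1)^{d/2}\|H\|_2$ for $q\ge2$. With Jensen's inequality this gives $\|F\|_q\le R^dq^{d/2}\sigma$, and the lemma follows. ∎

**Lemma 6.** *Let $Y_1,\dots,Y_m$ have any joint law on a finite set, with $m\ge2$. Let $\xi_i$ be a function of $Y_i$ with $|\xi_i|\le R$. Independently of each other and of $Y$, choose $\nu$ uniformly from $\{0,\dots,h-1\}$, uniform coordinates $j_1,j_2,\dots$, and a uniform distinct pair $(I,J)$. Then*

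$$
\mathbb E\big[\operatorname{Cov}(\xi_I,\xi_J\mid Y_{j_1},\dots,Y_{j_\nu})^2\big]\le2R^4/h.
$$

*Proof.* Let $V_r$ be the expected variance of $\xi_i$ given the first $r$ revealed values, averaged over $i$. Revealing $Y_j$ lowers the expected variance of $\xi_i$ by at least $\operatorname{Cov}(\xi_i,\xi_j)^2/R^2$, as linear regression on $\xi_j$ shows.

So the mean squared covariance at step $r$, for independent uniform $i$ and $j$, is at most $R^2(V_r-V_{r+1})$. Sum over $r<h$ and use $V_0\le R^2$. Restricting to distinct pairs loses at most a factor $2$. ∎

## IV. Learning over a noisy broadcast channel

### A. The lower bound

The following is our counterpart of the average information bound of [1].

**Theorem 7 (Average information bound).** *For every board protocol and every $x$,*

$$
\frac1m\sum_{i=1}^m\mathrm{KL}(\mathsf P_x\Vert\mathsf P_{x^i})\lesssim k\kappa R.
$$

*Consequently, $\mathrm{KL}(\mathsf Q_1\Vert\mathsf Q_0)\lesssim k\kappa R$.*

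*Proof.* By (4), and since $\mathbb E_xc^a_i=0$,

$$
\mathrm{KL}(\mathsf P_x\Vert\mathsf P_{x^i})=\sum_a\mathbb E_x\big[c^a_i-\ln(1+c^a_i)\big].
$$

For $y\ge-1/2$ we have $y-\ln(1+y)\le\min\{y^2,|y|\}$. For $1/R-1\le y<-1/2$, the left side is at most $\ln R=kD_\infty$. Since $\chi\le R$, in both cases

$$
y-\ln(1+y)\lesssim k\min\{y^2,|y|\}\le kR\min\Big\{\frac{y^2}\chi,\frac{|y|}R\Big\}.
$$

Sum over $i$ using Lemma 4, and then over $a$ using (2).

For the last claim, put $X=Z^I$. Then $\mathrm{KL}(\mathsf Q_1\Vert\mathsf Q_0)=\mathbb E\,\mathrm{KL}(\mathsf P_X\Vert\mathsf P_{X^I})$, and $I$ is independent of $X$. ∎

*Proof of the lower bound in Theorem 1.* Consider a protocol with at most $Kn$ broadcasts. We may assume $1\le K\le1+k_{\rm id}$, since a smaller $K$ can be padded and a larger one satisfies the bound. Apply Lemma 3, which gives $m\ge\sqrt n$ for large $n$.

The event that the output equals $Z^I$ has probability at least $1-\eta$ under $\mathsf Q_1$. Under $\mathsf Q_0$ it has probability at most $\eta/m$: the output must be wrong, and $I$ is independent of $(Z,\pi)$. By (1) and Theorem 7,

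$$
k^3e^{kD_\infty}\gtrsim\ln(m/\eta)\gtrsim\ln(n/\eta).
$$

Taking logarithms gives $K\ge k_{\rm id}-O(\ln(2+k_{\rm id}))$. ∎

### B. A matching protocol

**Coding.** A maximum likelihood decision, with ties broken at random, turns $W$ into a binary symmetric channel with some crossover probability $\varepsilon<1/2$. A bit repeated $r$ times can thus be decoded with error $e^{-\Omega(r)}$.

For each $\ell$ there is a code mapping $\ell$ bits to $\ell$ symbols from an alphabet of size $16$, with distance greater than $\ell/2$. It can be built greedily, because a ball of radius $\ell/2$ contains at most $8^\ell$ words. If the symbols are corrupted independently, each with probability at most $1/10$, Hoeffding's inequality shows that decoding fails with probability at most $e^{-\ell/25}$. In particular, a processor can send $\ell$ bits with $O(\ell+u)$ broadcasts so that each listener errs with probability at most $e^{-u}$.

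Let $y^*$ attain the maximum in the definition of $D_\infty$, and put

$$
p_0=W(y^*\mid0)^k,\qquad p_1=W(y^*\mid1)^k=Rp_0.
$$

Both protocols use $2\le k=O(1+k_{\rm id})$. By taking $c<1/2$ small enough, we may assume that

$$
R\le1/p_0\le n^{1/10}\qquad\text{and}\qquad e^{-\sqrt n}\le\eta/2. \tag{5}
$$

**Lemma 8 (Rough estimate, after [3]).** *Using $O(n\ln k)$ broadcasts, all processors can obtain a common string $\hat x$ that differs from $x$ in at most $p_0^2n$ positions, except with probability $e^{-\sqrt n}$.*

*Proof.* Let $\beta=p_0^2/2$ and $u=\lceil25\ln(e^2/\beta)\rceil=O(k)$. Split $P_1,\dots,P_n$ into $B=\lfloor n/u\rfloor$ blocks with sizes in $[u,2u)$.

Every processor repeats its bit $O(\ln u)$ times, so that each one decodes its whole block with probability at least $0.95$. The $j$th member of a block encodes its version of the block and sends the $j$th symbol. With $O(1)$ repetitions, $P_0$ receives that symbol correctly with probability at least $0.95$.

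Symbol errors are independent across members. Hence $P_0$ decodes each block wrongly with probability at most $e^{-u/25}\le\beta/e^2$, independently across blocks. By the Chernoff bound, fewer than $\beta B$ blocks are wrong except with probability $e^{-\beta B}$. In that case the estimate $\hat x$ has at most $2u\beta B\le p_0^2n$ errors.

Now $P_0$ sends $\hat x$ to everyone with $O(n)$ broadcasts and total failure probability at most $ne^{-n/25}$. Finally, $\beta B\gtrsim n^{4/5}/\ln n$ by (5). ∎

**The common first steps.** Both protocols run Lemma 8, and then every $P_i$ repeats $x_i$ another $k$ times. This takes $n(k+O(\ln k))$ broadcasts.

We condition on any successful outcome of Lemma 8. Processor $a$ applies $\oplus\,\hat x_i$ to each of its $k$ new receptions from $P_i$, simulating these receptions if $i=a$. This yields independent variables

$$
V^a_i\sim W^k(\cdot\mid x_i\oplus\hat x_i).
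$$

*Proof of the upper bound in Theorem 1.* Say that processor $a$ has an *alarm* at $i$ if $V^a_i=(y^*,\dots,y^*)$. This has probability $p_0$ if $\hat x_i$ is right, and $p_1$ if it is wrong.

Choose $M=\lfloor n/k\rfloor$ processors as monitors. Using shared coins, give each an independent uniformly random set of $s=\lfloor1/(6p_0)\rfloor$ coordinates. A monitor with exactly one alarm in its set reports the position of that alarm within the set. Otherwise it reports "none".

A report has $O(k)$ bits, so $O(k)$ broadcasts deliver it to $P_0$ with error at most $p_0$. All reports together take $O(n)$ broadcasts. Let $N_i$ be the number of decoded reports that point to coordinate $i$. It is a sum of $M$ independent indicators.

Suppose that $\hat x_i$ is wrong. A given monitor watches $i$ with probability $s/n$, and then has an alarm there with probability $p_1$. Given this, the expected number of other alarms in its set is at most

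$$
s\Big(p_0+\frac{p_0^2n}{n-1}\Big)\le3sp_0\le\frac12.
$$

Its report is decoded correctly with probability at least $1/2$. Therefore

$$
\mathbb EN_i\ge\mu:=\frac{Msp_1}{4n}\gtrsim\frac Rk.
$$

Suppose instead that $\hat x_i$ is right. A report can point to $i$ only if the monitor watches $i$ and there is either an alarm at $i$ or a decoding error. So $\mathbb EN_i\le2Msp_0/n=8\mu/R$.

The receiver flips $\hat x_i$ exactly when $N_i\ge\mu/2$. Once $R\ge16e^2$, Chernoff bounds show that each decision is wrong with probability at most $e^{-\mu/8}$. Some $k=k_{\rm id}+O(\ln(2+k_{\rm id}))$ gives $\mu\ge8\ln(2n/\eta)$. The total error is then at most $ne^{-\mu/8}+e^{-\sqrt n}\le\eta$. ∎

**Remark (Are shared coins needed?).** They are not, by Newman's argument [17]. By Hoeffding's inequality and a union bound over the $2^n$ inputs, some list of $O(n/\eta^2)$ coin strings has average error at most $2\eta$ on every input. The receiver can pick one of these strings privately and announce its index with $O(\ln(n/\eta))=o(n)$ broadcasts. Rescaling $\eta$ by a constant changes $k$ by $O(1)$.

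## V. Parity over a noisy broadcast channel

Theorem 7 alone gives parity a lower bound of about $\ln\ln(1/\eta)/D_\infty$, which is too small. The reports of Section IV carry much information about individual coordinates. We will show that this information is of little use for telling one flip from zero or two, unless there is enough of it to learn the input. What matters is the interaction between two flips, and that interaction is a bilinear form of size roughly $\chi$.

### A. The likelihood of two flips

Start with a board protocol of load $O(k^2)$, and let $h=\lceil m^{3/4}\rceil$. Call party $a$ *light* if $b_a\le h$, and *heavy* otherwise.

Extend the protocol as follows. At the end, each heavy party reveals $Y^a_{j_1},\dots,Y^a_{j_\nu}$, where $\nu$ and the coordinates are drawn as in Lemma 6 from fresh public coins. Pad this announcement to a fixed length $O(kh)$. The output does not change, and the load is now $\kappa\lesssim k^3$. From here on, all notation refers to the extended protocol.

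Take $Z$ as the base point, and define

$$
\Lambda_i=\frac{\mathsf P_{Z^i}(\pi)}{\mathsf P_Z(\pi)},\qquad\Lambda_{ij}=\frac{\mathsf P_{Z^{ij}}(\pi)}{\mathsf P_Z(\pi)}.
$$

Thus $d\mathsf Q_1/d\mathsf Q_0=\Lambda_I$ and $d\mathsf Q_2/d\mathsf Q_0=\Lambda_{IJ}$. With $\tau=\chi/(2R)\le1/2$, let $g_i$ be the vector indexed by the light parties with entries

$$
g^a_i=c^a_i\,\mathbf 1\{|c^a_i|\le\tau\}.
$$

The Gram matrix of these vectors plays the role of the channel information matrix of [1]. We first bound its diagonal.

**Lemma 9.** $\mathbb E_{\mathsf Q_1}\|g_I\|_2^2\le9\chi\kappa$.

*Proof.* Let $X=Z^I$ be the true input. Fix a light party $a$. Write $y$ for the coefficient $c^a_I$ at base point $Z$, and $y'$ for the same coefficient at base point $X$. By (4), $(1+y)(1+y')=1$.

If $|y|\le\tau$, then $|y'|\le2|y|\le\chi/R$ and $|y|\le\frac32|y'|$. Hence

$$
(g^a_I)^2\le\frac94\chi\min\Big\{\frac{y'^2}\chi,\frac{|y'|}R\Big\}.
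$$

Under $\mathsf Q_1$, the coordinate $I$ is independent of $(X,\pi)$. Average over $I$ using Lemma 4, and sum over $a$ using (2). ∎

**Lemma 10 (Two-flip expansion).** *Define $\rho$ by*

$$
\ln\Lambda_{IJ}=\ln\Lambda_I+\ln\Lambda_J-\langle g_I,g_J\rangle+\rho.
$$

*Then $\mathbb E_{\mathsf Q_0}|\rho|\lesssim R^{12}\kappa\,m^{-1/8}$.*

*Proof.* All expectations are under $\mathsf Q_0$, so $(I,J)$ is independent of $(Z,\pi)$. Put

$$
v_a=c^a_{IJ}-c^a_Ic^a_J,\qquad\psi_a=\frac{v_a}{(1+c^a_I)(1+c^a_J)},\qquad d_a=\ln(1+\psi_a).
$$

By (4), $\ln\Lambda_{IJ}-\ln\Lambda_I-\ln\Lambda_J=\sum_ad_a$. Therefore

$$
\rho=\sum_{a\text{ heavy}}d_a+\sum_{a\text{ light}}(d_a-v_a)+\sum_{a\text{ light}}c^a_{IJ}+\sum_{a\text{ light}}\big(g^a_Ig^a_J-c^a_Ic^a_J\big). \tag{6}
$$

We bound the four sums in turn.

*First sum.* The quantity $d_a$ is the difference of the logarithms of two numbers that are at least $R^{-2}$ and differ by $v_a$. So $|d_a|\le R^2|v_a|$. Moreover, $v_a=\operatorname{Cov}(\xi^a_I,\xi^a_J\mid Z,\pi)$.

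Apply Lemma 6 to the law of $Y^a$ given $Z$ and the original transcript. The other parties' announcements do not affect this law. We obtain $\mathbb E|d_a|\lesssim R^4h^{-1/2}$. There are at most $\kappa m/h$ heavy parties, so this sum contributes $O(R^4\kappa m^{-1/8})$.

*Moments for light parties.* Let $q_a=2+\ln(1/p_a(Z))$. By (3), $\mathbb Eq_a^2\lesssim(b_a+1)^2$. Since $b_a\le h$ for light parties,

$$
\sum_{a\text{ light}}\mathbb E\Big(\frac{q_a}m\Big)^2\lesssim\kappa m^{-1/4},\qquad\sum_{a\text{ light}}\mathbb E\Big(\frac{q_a}m\Big)^{3/2}\lesssim\kappa m^{-1/8}. \tag{7}
$$

Averaging over $(I,J)$ alone, Lemma 5 gives

$$
\mathbb E_{I,J}(c^a_I)^2\lesssim\frac{R^2q_a}m,\qquad\mathbb E_{I,J}\big[(c^a_{IJ})^2+v_a^2\big]\lesssim\frac{R^4q_a^2}{m^2}. \tag{8}
$$

*Second sum.* By (4), $1+\psi_a\ge R^{-4}$ and $|\psi_a|\le R^2|v_a|$. Since $|\ln(1+\psi)-\psi|\le\psi^2/(1+\psi)$,

$$
|d_a-v_a|\le|d_a-\psi_a|+|\psi_a-v_a|\le R^8v_a^2+R^3|v_a|\big(|c^a_I|+|c^a_J|\big).
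$$

By (8) and the Cauchy–Schwarz inequality, the average of this over $(I,J)$ is

$$
O\big(R^{12}(q_a/m)^2+R^6(q_a/m)^{3/2}\big).
$$

By (7), this sum contributes $O(R^{12}\kappa m^{-1/8})$.

*Third sum.* Fix $Z$ and $i\ne j$. The samples are independent given $\pi$, so for $a\ne a'$,

$$
\mathbb E\big[c^a_{ij}c^{a'}_{ij}\big]=\mathbb E\big[\xi^a_i\xi^a_j\xi^{a'}_i\xi^{a'}_j\big]=0.
$$

The terms are thus orthogonal. By (7) and (8), their sum has second moment $O(R^4\kappa m^{-1/4})$. As we may take $\kappa\ge1$, it contributes $O(R^2\kappa m^{-1/8})$.

*Fourth sum.* A term vanishes unless one of its two coefficients exceeds $\tau$ in absolute value. Hence

$$
|g^a_Ig^a_J-c^a_Ic^a_J|\le\tau^{-1}\big((c^a_I)^2|c^a_J|+|c^a_I|(c^a_J)^2\big).
$$

Since $\tau^{-1}\lesssim R$, Lemma 5 bounds the average over $(I,J)$ by $O(R^4(q_a/m)^{3/2})$. By (7), this sum contributes $O(R^4\kappa m^{-1/8})$.

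Adding the four contributions to (6) proves the lemma. ∎

### B. The lower bound

**Proposition 11.** *There is a constant $\gamma>0$, depending only on $W$, for which the following holds for all large $m$. Suppose a board protocol with load $O(k^2)$ computes parity with average error at most $\eta\le1/100$. If $k^4R\le\gamma\ln m$, then $k^3\chi\gtrsim\ln(1/\eta)$.*

*Proof.* Extend the protocol as in Section V-A. Let $E$ be the event that the output differs from the parity of $Z$. Then

$$
\mathsf Q_0(E)\le\eta,\qquad\mathsf Q_1(E)\ge1-\eta,\qquad\mathsf Q_2(E)\le\eta.
$$

Put

$$
L=10\big(1+\mathrm{KL}(\mathsf Q_1\Vert\mathsf Q_0)\big),\qquad t=100\chi\kappa.
$$

By Theorem 7, $L\lesssim k^4R$. Call a coordinate $i$ *good* if $\Lambda_i\le e^L$ and $\|g_i\|_2^2\le t$. Goodness depends only on $(Z,\pi,i)$.

The negative part of $\ln\Lambda_I$ is at most $1/\Lambda_I$, which has mean $1$ under $\mathsf Q_1$. So the positive part has mean at most $L/10$. By Markov's inequality and Lemma 9, $I$ is good with $\mathsf Q_1$-probability at least $0.8$.

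Let $\alpha_i=\Lambda_i\mathbf 1\{i\text{ is good}\}$ and $\bar\alpha=m^{-1}\sum_i\alpha_i$. Then

$$
\mathbb E_{\mathsf Q_0}[\bar\alpha\mathbf 1_E]=\mathsf Q_1(E,\ I\text{ is good})\ge\frac12.
$$

The Cauchy–Schwarz inequality now gives

$$
\frac14\le\eta\;\mathbb E_{\mathsf Q_0}[\bar\alpha^2\mathbf 1_E]. \tag{9}
$$

Separating the diagonal terms, we have $\bar\alpha^2\le e^{2L}/m+\mathbb E_{I,J}[\alpha_I\alpha_J]$. If $I$ and $J$ are good, then $\langle g_I,g_J\rangle\le t$. If also $|\rho|\le1$, the definition of $\rho$ gives $\alpha_I\alpha_J\le e^{t+1}\Lambda_{IJ}$. In every case, therefore,

$$
\alpha_I\alpha_J\le e^{t+1}\Lambda_{IJ}+e^{2L}|\rho|.
$$

It follows that

$$
\mathbb E_{\mathsf Q_0}[\bar\alpha^2\mathbf 1_E]\le e^{t+1}\mathsf Q_2(E)+e^{2L}\Big(\frac1m+\mathbb E_{\mathsf Q_0}|\rho|\Big).
$$

For small enough $\gamma$ we have $e^{2L}\le m^{1/16}$. Also $R^{12}\kappa\lesssim(\ln m)^{15}$. By Lemma 10, the last term is at most $1$ for large $m$.

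Substituting in (9) gives $1/4\le\eta+e^{t+1}\eta^2$. Since $\eta\le1/100$, this forces $t\ge\ln(1/\eta)$. Finally, $t\lesssim k^3\chi$. ∎

*Proof of the lower bound in Theorem 2.* As before, we may assume $1\le K\le1+k_\oplus$. Apply Lemma 3, so that $m\ge\sqrt n$.

If $k^4R\le\gamma\ln m$, Proposition 11 gives

$$
k^3e^{kD_2}\gtrsim\ln(1/\eta).
$$

Otherwise $k^4R\gtrsim\ln n$. Applying (1) and Theorem 7 to the event $E$ above also gives $k^3R\gtrsim\ln(1/\eta)$. Adding these two bounds,

$$
k^4e^{kD_\infty}\gtrsim\ln(n/\eta).
$$

In either case, $K\ge k_\oplus-O(\ln(2+k_\oplus))$. ∎

**Remark (Where does the learning bound enter?).** Lemma 10 holds under $\mathsf Q_0$, while the flips that matter are those that the transcript makes likely. Passing from one to the other costs a factor $e^{2L}$. Theorem 7 keeps this factor below a small power of $m$ until the protocol is nearly long enough to learn the input. This is why $k_\oplus$ is a minimum of two terms.

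### C. A matching protocol

*Proof of the upper bound in Theorem 2.* If $k_\oplus=k_{\rm id}$, use the learning protocol. Otherwise run the common first steps of Section IV-B, with $k$ to be chosen below. Let $w\le p_0^2n$ be the number of errors in $\hat x$. The receiver knows $\hat x$, so it only needs $w\bmod2$.

*Step 1: encode $w$ in a phase.* For $v\in\mathcal Y^k$, let $\xi(v)=W^k(v\mid1)/W^k(v\mid0)-1$. Write $\mathbb E_b$ for expectation under $W^k(\cdot\mid b)$. Then

$$
\mathbb E_0\xi=0,\qquad\mathbb E_0\xi^2=\mathbb E_1\xi=\chi,\qquad|\xi|\le R.
$$

Let $\theta_0=(n\chi)^{-1/2}$. For $\theta\in[\theta_0,2\theta_0]$, put $\varphi_b=\mathbb E_be^{\mathrm i\theta\xi}$. By (5), $\theta R=o(1)$, and Taylor expansion gives

$$
\ln\varphi_0=O(\theta^2\chi),\qquad\ln\varphi_1=\mathrm i\theta\chi+O(\theta^2R^2). \tag{10}
$$

The angle $\omega=\operatorname{Im}(\ln\varphi_1-\ln\varphi_0)$ is continuous in $\theta$. By (5) and (10), it equals $(1+o(1))\theta\chi$, uniformly in $\theta$. Since $\theta_0\chi=\sqrt{\chi/n}=o(1)$, we can fix $\theta$ so that $\omega$ is $1/(2S)$ of a full turn for some integer $S$.

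Processor $a$ computes the unit complex number

$$
U_a=\exp\Big(\mathrm i\theta\sum_{j=1}^n\xi(V^a_j)-\mathrm i\,n\operatorname{Im}\ln\varphi_0\Big).
$$

The $U_a$ are independent, and

$$
\mathbb EU_a=re^{\mathrm iw\omega},\qquad r=|\varphi_0|^{n-w}|\varphi_1|^w.
$$

We have $n\theta^2\chi\le4$ and $w\theta^2R^2\le4p_0^2R^2/\chi\le4/\chi$. So (10) gives $r\gtrsim1$.

*Step 2: vote.* Each of $P_1,\dots,P_n$ broadcasts two random signs, with means $\operatorname{Re}U_a$ and $\operatorname{Im}U_a$. This takes $2n$ broadcasts. The receiver decodes each sign, which multiplies its mean by $1-2\varepsilon$. It averages the results into a complex number $\bar U$.

By Hoeffding's inequality,

$$
\big|\bar U-(1-2\varepsilon)re^{\mathrm iw\omega}\big|<(1-2\varepsilon)\,r\sin(\omega/2),
$$

except with probability $4e^{-\Omega(n\omega^2)}=4e^{-\Omega(\chi)}$. When this inequality holds, rounding the argument of $\bar U$ to the nearest multiple of $\omega$ reveals $w\bmod2S$, and hence $w\bmod2$.

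*Step 3: choose $k$.* Some $k=\ln\ln(1/\eta)/D_2+O(1)$ makes the failure probability of Step 2 at most $\eta/2$. Lemma 8 fails with probability at most $\eta/2$, by (5). The protocol uses $n(k+O(\ln k))$ broadcasts in total. ∎
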